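# Generic solutions of equations in $j$, $j'$, $j''$ with several arguments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aslanyan, Eterović and Kirby proved that a plane curve not defined over a certain countable field has generic points on the graph of $j$. Without derivatives, this is now known in all dimensions. With derivatives, it was known for a single argument. We prove it with derivatives and any number of arguments in two settings: equations in one unknown, with algebraic and arbitrarily nested arguments, and triangular systems in any number of unknowns. The main step is to prove Existential Closedness with Derivatives for these systems, over any field of definition.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane. Extend $j$ to $\mathbb C\setminus\mathbb R$ by $j(-z)=j(z)$, and put $J=(j,j',j'')$. Write the coordinates of $\mathbb C^{4n}$ as $p_i=(z_i,Y_i)$, where $Y_i=(y_i,y_i',y_i'')$.

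Throughout, $V\subset\mathbb C^{4n}$ is an irreducible variety of dimension $3n$, so it expresses $n$ equations in $n$ unknowns. A *solution* of $V$ is a point of $V$ with $z_i\notin\mathbb R$ and $Y_i=J(z_i)$ for all $i$.

Two functions $\varphi,\psi$ are *equivalent* if $\varphi=g\psi$ for some $g\in\mathrm{PGL}_2(\mathbb Q)$. Let $C_j$ be the countable algebraically closed field $j\mathrm{cl}(\emptyset)$ of [AEK]. Let $V_I$ be the closure of the projection of $V$ to $(p_i)_{i\in I}$.

- $V$ is *broad* if $\dim V_I\ge 3|I|$ for all $I$.
- $V$ is *free* if no coordinate is constant on it, the $z_i$ are pairwise inequivalent, and no modular relation $\Phi_N(y_i,y_l)=0$ with $i\neq l$ holds on it.
- $V$ has *no $C_j$-factors* if no $V_I$ with $I\ne\emptyset$ and $\dim V_I=3|I|$ is defined over $C_j$.

### Previous results

Theorem 1.1 of [AEK] concerns a plane curve that is not a horizontal or vertical line and is not defined over $C_j$. It gives a point $(z,j(z))$ of the curve that is generic over any prescribed finitely generated field.

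Eterović [E, Theorems 1.2 and 6.5] showed that, for free broad varieties without $C_j$-factors, Zariski density of the solutions implies the existence of generic solutions. Aslanyan [A2] proved Zariski density for all free broad systems *without derivatives*, following partial results in [EH] and [G]. This settles the derivative-free generalisation of [AEK].

With derivatives, density is the Existential Closedness with Derivatives conjecture of [AK], taken here on $\mathbb C\setminus\mathbb R$. The best general result is due to Aslanyan, Eterović and Mantova [AEM], who proved the case $n=1$ and deduced generic solutions in that case. Apart from its direct consequences, I know only of results for special equations in $j'$ [EH, G], and for blurred or differential variants.

### New results

Call an index $i$ *idle* if $Y_i$ is algebraically independent, on $V$, over all the other coordinates. This means that the equations of $V$ do not involve $Y_i$.

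**Definition.** $V$ is a *one-variable* variety if, after reordering the indices, the following hold in $\mathbb C(V)$:

- **(a)** each $z_i$ is algebraic over $\mathbb C(z_1,Y_1,\dots,Y_{i-1})$;
- **(b)** if $i$ is idle, then $z_i$ is algebraic over $\mathbb C(z_1)$.

$V$ is *triangular* if $z_1,\dots,z_n$ are algebraically independent and each $Y_i$ has transcendence degree $2$ over $\mathbb C(z_1,\dots,z_n,Y_1,\dots,Y_{i-1})$.

One-variable varieties arise from a single equation in one unknown, built from algebraic functions and $j,j',j''$ with arbitrary nesting, by naming the arguments. They include every free $V$ whose projection to $(z_1,\dots,z_n)$ is a curve. The exponential analogue of that case is the theorem of Mantova and Masser [MM]. Triangular varieties arise from systems
$$F_i\bigl(z_1,\dots,z_n,J(z_1),\dots,J(z_i)\bigr)=0\qquad(1\le i\le n).$$

**Theorem A.** *Let $V$ be free and broad with no $C_j$-factors, and either one-variable or triangular. Let $K_0$ be a finitely generated field over which $V$ is defined. Then the solutions $v$ with $\operatorname{trdeg}_{K_0}K_0(v)=3n$ are Zariski dense in $V$.*

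The theorem of [AEK] follows from the case $V=(\text{curve})\times\mathbb C^2$, and the genericity result of [AEM] is the case $n=1$. For a new example, take $a\notin C_j$ and a finitely generated $K_0\ni a$. Then
$$j''(z)+j'(z^2)+j''(j'(z))=a$$
has solutions for which the ten numbers $z,J(z),J(z^2),J(j'(z))$ have transcendence degree $9$ over $K_0$.

The new content lies in the next two theorems, which assume nothing about the field of definition.

**Theorem B.** *Every free broad variety that is one-variable or triangular has a Zariski dense set of solutions.*

The triangular case comes from a general principle for adding an unknown. Call $V$ *solvable* if its isolated solutions are Zariski dense. The point $\mathbb C^0$ counts as solvable.

**Theorem C.** *Suppose that, on $V$, the coordinate $z_n$ is nonconstant, $y_n(y_n-1728)y_n'\not\equiv0$, and $Y_n$ has transcendence degree $2$ over the other coordinates. Let $W$ be the closure of the projection forgetting $Y_n$, and let $W_x\subset\mathbb C^{4(n-1)}$ be its fibre over $z_n=x$. If $W_x$ has a solvable component for infinitely many real $x$, then $V$ is solvable.*

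Theorem C can also be started from one-variable varieties, or from derivative-free varieties without $C_j$-factors; see §6. I do not prove the conjecture with derivatives for all varieties, and I do not remove the hypothesis on $C_j$ from Theorem A.

**Method.** We rescale the equation near a real point, as in [EH, AEM, A2]. As in [AEM], zeros come either from the leading part of the equation or from a cusp. With several arguments there is no common period, so both cases need new proofs. The first uses winding numbers on a power of the space of lattices. The second uses o-minimality in a cusp where one argument moves much faster than the others.

## 2. Tools

### Ax–Schanuel

Let $\varphi_1,\dots,\varphi_r$ be nonconstant holomorphic functions from a connected complex manifold to $\mathbb C\setminus\mathbb R$, whose Jacobian has generic rank $\rho$.

**(AS)** [PT] If the $\varphi_i$ are pairwise inequivalent, then $\operatorname{trdeg}_{\mathbb C}\mathbb C(\varphi,J(\varphi))\ge3r+\rho$.

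**(UAS)** [A1, Theorem 4.10] Every constructible family of subsets of $\mathbb C^{4r}$ admits a bound $N_0$ with the following property. If $(\varphi,J(\varphi))$ takes values in a member of dimension less than $3r+\rho$, then $\Phi_N(j(\varphi_i),j(\varphi_l))\equiv0$ for some $i\ne l$ and $N\le N_0$.

We also use that $J(gz)$ is algebraic over $\mathbb Q(z,J(z))$ for $g\in\mathrm{PGL}_2(\mathbb Q)$.

### Eisenstein series

Put $E=(E_2,E_4,E_6)$. On $\mathbb C^3$ use coordinates $X=(P,Q,R)$ of weights $1,2,3$, and write
$$\lambda\cdot X=(\lambda P,\lambda^2Q,\lambda^3R),\qquad D=Q^3-R^2 .$$
Degrees and homogeneity refer to these weights. The function $D(E)=1728\Delta$ has no zero on $\mathbb H$. The formulas
$$y=\frac{1728Q^3}{D},\qquad \frac{y'}{y}=-2\pi \mathrm i\frac RQ,\qquad \frac{y''}{y'}=2\pi \mathrm i\Bigl(\frac P6-\frac{2R}{3Q}-\frac{Q^2}{2R}\Bigr)\tag{1}$$
give an isomorphism from $\{QRD\neq0\}$ onto $\{y(y-1728)y'\ne0\}$ that carries $E$ to $J$.

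Let $\Gamma=\mathrm{SL}_2(\mathbb Z)$ and $\kappa=6/(\pi\mathrm i)$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$,
$$E(\gamma w)=t^2\cdot E(w)+(\kappa ct,0,0),\qquad t=cw+d=\frac1{a-c\,\gamma w}.\tag{2}$$
For a locally injective holomorphic $\psi$ with values in $\mathbb H$, put
$$E|\psi=\psi'\cdot E(\psi)+\bigl(\kappa\psi''/(2\psi'),0,0\bigr).$$
By (2), $E|(\gamma\psi)=E|\psi$.

Suppose $\varphi$ is holomorphic near $x\in\mathbb R$, real on the real axis, and $\varphi'(x)>0$. Suppose $x_s\to x$ in $\mathbb R$, $\varepsilon_s\to0^+$, $\gamma_s\in\Gamma$, and $\gamma_s\varphi(x_s+\varepsilon_sw)\to gw$ with $g\in\mathrm{SL}_2(\mathbb R)$. The invariance just noted gives
$$(\varepsilon_s\varphi'(x))\cdot E\bigl(\varphi(x_s+\varepsilon_sw)\bigr)\longrightarrow (E|g)(w).\tag{3}$$
All limits of holomorphic functions in this paper are locally uniform.

### Approximation

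We use the one-variable case of Aslanyan's approximation theorem [A2, Theorem 1.7], which rests on Ratner's theorems.

> Let $\varphi_1(\tau)=\tau,\varphi_2,\dots,\varphi_k$ be nonconstant, pairwise inequivalent, holomorphic near $x\in\mathbb R$, and real on the real axis. For all $h_2,\dots,h_k\in\mathrm{PGL}_2(\mathbb R)$ there are $\zeta_s,\gamma_{is}\in\mathrm{PGL}_2(\mathbb Z)$ such that $\zeta_sw\to x$ and $\gamma_{is}\varphi_i(\zeta_sw)\to h_iw$ on $\mathbb C\setminus\mathbb R$.

Put $M=\Gamma\backslash\mathrm{SL}_2(\mathbb R)$.

**Lemma 1.** *Assume also that all $\varphi_i'(x)>0$. For every $g\in\mathrm{SL}_2(\mathbb R)^k$ there are $x_s\to x$, $\varepsilon_s\to0^+$ and $\gamma_{is}\in\Gamma$ with $\gamma_{is}\varphi_i(x_s+\varepsilon_sw)\to g_iw$ on $\mathbb H$ for all $i$.*

*Proof.* The attainable $g$ form a closed subset $\Omega\subset M^k$. It is invariant under the diagonal right action of the upper triangular group, which is epimorphic in $\mathrm{SL}_2$. Shah and Weiss [SW] proved that a closed subset of a finite-volume homogeneous space, invariant under an epimorphic subgroup of a connected real algebraic group, is invariant under that group. So $\Omega$ is invariant under the diagonal $\mathrm{SL}_2(\mathbb R)$, and it suffices to find a point of $\Omega$ with dense orbit.

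The diagonal action is ergodic by the Howe–Moore theorem. Let $\sigma w=-w$. We can therefore choose $h$ with $h_1=1$ such that both $h$ and $\sigma h\sigma$ have dense orbits. Apply the approximation theorem, and put $\gamma_{1s}=\zeta_s^{-1}$.

Since $\varphi_i'(x)>0$, we have $\det\gamma_{is}=\det\zeta_s$ for large $s$. Pass to a subsequence on which this sign is constant. If it is $-1$, replace $\zeta_s,\gamma_{is},h$ by $\zeta_s\sigma,\sigma\gamma_{is},\sigma h\sigma$. Now write $\zeta_sw=x_s+\varepsilon_s\,r_sw$ with $r_s\in\mathrm{SO}(2)$. On a subsequence $r_s\to r$, and then $hr^{-1}\in\Omega$. ∎

## 3. Zeros of the limiting equations

Take variables $X_1,\dots,X_k$ and put $D_i=D(X_i)$. For $g\in\mathrm{SL}_2(\mathbb R)^k$ and $w\in\mathbb H$, put
$$\Theta(g,w)=\bigl((E|g_1)(w),\dots,(E|g_k)(w)\bigr)\in\mathbb C^{3k}.$$
Call $g$ *general* if the maps $g_i$ are pairwise inequivalent. The other $g$ form a countable union of submanifolds of real codimension $3$. By (AS), for general $g$ the coordinates of $\Theta(g,\cdot)$ are algebraically independent.

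The map $\Theta$ extends holomorphically to nearby $g\in\mathrm{SL}_2(\mathbb C)^k$. For fixed $w$ it has discrete fibres in $g$. Indeed, $(E|g_i)(w)$ determines $j(g_iw)$. Once $g_iw$ is fixed, it determines $g_i'(w)^6$, and once $g_i'(w)$ is fixed, it determines $g_i''(w)$. In particular, $e(g)=(E|g)(\mathrm i)$ defines a map $M\to\mathbb C^3$ with Zariski dense image.

**Lemma 2.** *Let $A\in\mathbb C[X_1,\dots,X_k]$ be irreducible, homogeneous, and not a multiple of any $D_i$. Let $B$ be a polynomial not divisible by $A$. Then $A(\Theta(g,w))=0\ne B(\Theta(g,w))$ for some general $g$ and some $w\in\mathbb H$.*

*Proof.* Let $\Sigma\subset M^k$ be the set of $g$ with $A(\Theta(g,\cdot))\equiv0$. It is a closed real-analytic set containing no general point, so it has codimension at least $3$. Removing it does not change the fundamental group.

We first show that $f(g)=A(e(g_1),\dots,e(g_k))$ has a zero outside $\Sigma$. Suppose it does not.

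*Step 1: $f$ has winding number zero along every loop in $M^k\setminus\Sigma$.* Up to constants, the last two coordinates of $e(g)$ are the Weierstrass invariants of the unimodular lattice attached to $g$. They give a homotopy equivalence from $M$ to the complement of the irreducible curve $D=0$ in $\mathbb C^2$. So $H_1(M,\mathbb Z)=\mathbb Z$, detected by the winding number of $D$.

Fix $i$, a real Möbius map $g_0$ preserving $\mathbb H$, and $L>0$. Consider the loop $g_i(w)=u+Lg_0(w)$, $0\le u\le1$, with the other $g_l$ fixed. Along it $D_i$ winds once, so one such loop for each $i$ gives generators of $H_1(M^k,\mathbb Z)$. On this loop,
$$e(g_i)=(\lambda+\mu,\lambda^2,\lambda^3)+O\bigl(L^3e^{-2\pi L\operatorname{Im}g_0(\mathrm i)}\bigr),$$
where $\lambda=Lg_0'(\mathrm i)$ and $\mu=\kappa g_0''(\mathrm i)/(2g_0'(\mathrm i))$.

Since $D_i\nmid A$, substituting $X_i=(\lambda+\mu,\lambda^2,\lambda^3)$ in $A$ gives a nonzero polynomial. Choose $g_0$ and the other $g_l$ so that it remains a nonzero polynomial in $\lambda$. For large $L$ it dominates the error. The loop then avoids $\Sigma$, and $f$ has winding number zero along it.

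*Step 2: rotation.* Put $o=(3/\pi,0,0)$ and $e^*=e-o$. The function $E_2(w)-3/(\pi\operatorname{Im}w)$ has weight two, and $e^*(g)$ is obtained from it and from $E_4,E_6$ by the usual slash operators. Hence $e^*(gr_\theta)=e^{2\mathrm i\theta}\cdot e^*(g)$ for the rotations $r_\theta$, suitably oriented.

Let $\delta=\deg A$. For general $g$, apply Step 1 to the loop $gr_\theta$, $0\le\theta\le\pi$. It shows that the polynomial
$$f_g(\zeta)=A\bigl(o+\zeta\cdot e^*(g_1),\dots,o+\zeta\cdot e^*(g_k)\bigr)$$
has no zero in $|\zeta|\le1$. Its degree is at most $\delta$. Therefore
$$A(o,\dots,o)\neq0,\qquad |f_g'(0)|\le\delta\,|A(o,\dots,o)|.$$
By continuity the bound holds for all $g$.

Now $f_g'(0)=\sum_i a_iP(e^*(g_i))$, where $a_i=(\partial A/\partial P_i)(o,\dots,o)$. Euler's identity gives $(3/\pi)\sum a_i=\delta A(o,\dots,o)\ne0$, so some $a_i\neq0$. But for $g_i(w)=Lw$ we have $P(e^*(g_i))=LE_2(\mathrm iL)-3/\pi$, which is unbounded. This is a contradiction.

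*Step 3: avoiding $B=0$.* We now know that some $A(\Theta(g,\cdot))$ has an isolated zero. Choose $g$ and the zero with least possible multiplicity. For nearby real $g$ the zero cannot split. So it is a single point $w(g)$, given by a contour integral that is holomorphic in complex $g$.

Suppose $B(\Theta(g,w(g)))$ vanished for all nearby real $g$. Then $g\mapsto\Theta(g,w(g))$ would map a complex manifold of dimension $3k$ into $\{A=B=0\}$, which has dimension at most $3k-2$. This is impossible: the fibres of the map have dimension at most $1$, because they become discrete once $w$ is fixed. So $B(\Theta(g,w(g)))\ne0$ on a nonempty open set of real $g$, and this set contains a general point. ∎

## 4. The local theorem

**Proposition 3.** *Let $U$ be a disc centred on the real axis. Let $\varphi_1,\dots,\varphi_r$ be nonconstant, pairwise inequivalent holomorphic functions on $U$. Suppose that $\varphi_1,\dots,\varphi_k$ are real on $U\cap\mathbb R$, where $k\geq1$, and that the others take no real value on $U$.*

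*Let $K\supset\mathbb C$ be a field of meromorphic functions on $U$ that contains every $\varphi_i$, contains $J(\varphi_i)$ for $i>k$, and satisfies*
$$\operatorname{trdeg}_{\mathbb C}K\le3(r-k)+1.$$
*Let $F\in K[Y_1,\dots,Y_k]$ be irreducible and coprime to every $y_i(y_i-1728)y_i'$. Let $G\in K[Y_1,\dots,Y_k]$ not be divisible by $F$.*

*Then there is $\tau\in U$ at which all coefficients are finite, all $\varphi_i(\tau)$ are non-real, and*
$$F\bigl(\tau;J(\varphi_1(\tau)),\dots,J(\varphi_k(\tau))\bigr)=0\ne G\bigl(\tau;J(\varphi_1(\tau)),\dots,J(\varphi_k(\tau))\bigr).$$

By (AS) and the bound on $K$,
$$J(\varphi_1),\dots,J(\varphi_k)\text{ are algebraically independent over }K.\tag{4}$$

*Proof.* We may shrink $U$ around any real point. We may also replace $\varphi_i$ by $-\varphi_i$, changing the sign of $y_i'$. So assume that, for $i\le k$, $\varphi_i'>0$ on $U\cap\mathbb R$ and $\varphi_i$ maps $U^+=U\cap\mathbb H$ into $\mathbb H$.

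Use (1), clear denominators, and multiply $G$ by $\prod Q_iR_i$. This replaces $J$ by $E$. Now $F\in K[X_1,\dots,X_k]$ is irreducible and divides neither $G$ nor any $D_i$. Let $\delta=\deg F$, and let $F^{\rm top}$ be its homogeneous part of degree $\delta$.

### Case 1: $F^{\rm top}$ has an irreducible factor $A_0$ that is not a multiple of any $D_i$

The ideal $(F,G)$ has codimension at least $2$, or is the unit ideal. The same is then true of its ideal of top-degree forms. So there is $G_1=H_1F+H_2G$ with $A_0\nmid G_1^{\rm top}$.

The coefficients of these polynomials generate a countable field. For $x\in U\cap\mathbb R$ outside a countable set, evaluation at $x$ embeds this field in $\mathbb C$, and hence preserves coprimality. Fix such an $x$. Let a star denote evaluation at $x$ followed by the substitution $X_i\mapsto\varphi_i'(x)^{-1}\cdot X_i$.

Apply Lemma 2 to an irreducible factor of $A_0^*$ and to $(G_1^{\rm top})^*$, obtaining $g$ and $w_0$. We may take $\varphi_1$ as the coordinate $\tau$ from the start, so Lemma 1 applies to $g$. With $\tau=x_s+\varepsilon_sw$, formula (3) gives
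$$\varepsilon_s^{\delta}F\bigl(\tau;E(\varphi_1(\tau)),\dots,E(\varphi_k(\tau))\bigr)\to(F^{\rm top})^*(\Theta(g,w)),$$
and similarly for $G_1$.

The limit for $F$ vanishes at $w_0$. It is not identically zero, since $g$ is general. The limit for $G_1$ is nonzero at $w_0$. Hurwitz's theorem gives zeros of $F$ at which $G_1\neq0$, and hence $G\ne0$.

### Case 2: $F^{\rm top}$ is a $K$-multiple of $\prod D_i^{m_i}$

Renumber so that $m_1\ge1$, take $\tau=\varphi_1$ as the coordinate, and normalise $F^{\rm top}=\prod D_i^{m_i}$. Shrink $U$ so that the $\varphi_i$ and all coefficients are holomorphic near its closure.

Let $\mathsf E(q)$ be the $q$-expansion of $E$. For $\gamma\in\Gamma$, put $\tau=\gamma w$ and $t=cw+d$, and define
$$F_\gamma(w,q)=F\bigl(\tau;\ t^2\cdot\mathsf E(q)+(\kappa ct,0,0),\ E(\varphi_2(\tau)),\dots,E(\varphi_k(\tau))\bigr).$$
Define $G_\gamma$ likewise. By (2), we must solve $F_\gamma(w,e^{2\pi\mathrm iw})=0\ne G_\gamma(w,e^{2\pi\mathrm iw})$.

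The polynomials of degree at most $\delta$ in $\mathsf E(q)$ form a finite-dimensional space. Choose a basis $e_m=q^m+O(q^{m+1})$, indexed by a finite set of integers containing $0$. Write
$$F_\gamma(w,q)=\sum_m b_m(w)e_m(q).$$
Then $b_0(w)=F_\gamma(w,0)$.

**Step 1: choice of a cusp.** Since $D_1\nmid F$, (4) gives $\tau_0\in U^+$ for which the polynomial
$$Z(T,S)=F\bigl(\tau_0;(T+\kappa S,T^2,T^3),E(\varphi_2(\tau_0)),\dots,E(\varphi_k(\tau_0))\bigr)$$
is nonzero. Let $Z_0(S)$ be the coefficient of the lowest power of $T$ occurring in it. Fix $x\in U\cap\mathbb R$ with $Z_0(1/(x-\tau_0))\ne0$.

Let $L\geq1$. Apply Lemma 1 at $x$, with $g_1w=-L/w$ and $g_i=1$ for $i\ge2$. Put $\gamma=\gamma_{1s}^{-1}$. Then
$$\gamma(L\xi)=x_s+\varepsilon_s\eta_s(\xi),$$
where the real Möbius maps $\eta_s$ tend to $\xi\mapsto-1/\xi$. With $w=L\xi$, it follows that as $s\to\infty$,
$$x_0:=a/c\to x,\qquad |c|\to\infty,\qquad \varepsilon_st^2\to L\xi^2,\qquad\varepsilon_sct\to\xi .$$

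For $v\ge5$, put $\|b\|_v=\max_{|\xi-\mathrm iv|\le1}|b(L\xi)|$. For each $L$, fix $s$ so large that the following three statements hold.

**(i)** The map $\xi\mapsto\gamma(L\xi)$ sends $\{\operatorname{Im}\xi>1\}$ into $U^+$, and $x_0\in U$. For $2\le i\le k$, the map $\psi_i(\xi)=\gamma_{is}\varphi_i(\gamma(L\xi))$ sends $5\mathrm i$ to within hyperbolic distance $1$ of $\mathrm i/5$. This holds because the $\eta_s$ are uniformly bounded on that half-plane and $\psi_i(\xi)\to-1/\xi$.

**(ii)** $b_0\not\equiv0$. Indeed, as a function of $\tau\in U^+$, its value at $\tau_0$ is $Z(S^2/c^2,S)$ with $S=1/(x_0-\tau_0)$. This is nonzero for large $s$, by the choice of $x$.

**(iii)** $\|b_0\|_5<e^{-10\pi m_1L}\|b_{m_1}\|_5$. Indeed, (3) and the shape of $F^{\rm top}$ give
$$\varepsilon_s^\delta F_\gamma(L\xi,q)\to\beta(\xi)\Delta(q)^{m_1}$$
with $\beta$ nowhere zero. Hence $\varepsilon_s^\delta b_0(L\xi)\to0$ and $\varepsilon_s^\delta b_{m_1}(L\xi)\to\beta(\xi)$.

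**Step 2: uniform bounds.** Call the discs $|\xi-\mathrm iv|<3$, for $v\ge5$, *windows*. Apply the Schwarz–Pick lemma to $\psi_i$ on $\operatorname{Im}\xi>1$. The point $\psi_i(\mathrm iv)$ is within hyperbolic distance $\log v+O(1)$ of $\mathrm i$, and the image of the window has hyperbolic diameter $O(1/v)$. The constants are absolute.

The representative of $\psi_i(\mathrm iv)$ in the standard fundamental domain therefore has imaginary part $O(v)$. So a $\Gamma$-translate of the image of the window lies in a fixed region $\{|\operatorname{Re}z|\le C_0,\ \operatorname{Im}z\ge1/C_0\}$. On this region $E$ is definable, by its $q$-expansion, in the o-minimal structure $\mathbb R_{\rm an,exp}$ [DM].

Treat $L$, $v$ and all matrix entries as real parameters. By (2), the functions $F_\gamma,G_\gamma,b_m$, restricted to windows and to $|q|\le\frac12$, belong to fixed definable families. Uniform finiteness gives $N_1$, independent of $L$ and $v$, such that:

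- on a window, each nonconstant $b_m(L\xi)$ takes each value at most $N_1$ times;
- the set
$$\mathcal Z=\{\xi\text{ in the window}: F_\gamma(L\xi,q)=G_\gamma(L\xi,q)=0\text{ for some }0<|q|\le\tfrac12\}$$
either has at most $N_1$ elements or is uncountable.

We use a standard consequence of Montel's theorem. *A sequence of holomorphic functions on $|\xi|<3$, uniformly bounded on $|\xi|\le1$, each constant or at most $N_1$-to-one, has a convergent subsequence.* To prove this for nonconstant functions, pass to a subsequence on which the preimages of $0$ and $1$ converge. Montel's theorem applies away from their finitely many limits. The bound on the unit disc excludes the limit $\infty$. The maximum principle then extends the convergence across the exceptional points.

In particular, there is $C_1$, independent of $L$, such that
$$\|b_m\|_{v'}\le C_1\|b_m\|_v\qquad(v,v'\ge5,\ |v-v'|\le1).\tag{5}$$

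**Step 3: a window with many zeros.** Suppose $e^{2\pi L}>C_1^2$. The continuous function
$$v\longmapsto\max_{m>0}\ e^{-2\pi mLv}\,\|b_m\|_v/\|b_0\|_v$$
exceeds $1$ at $v=5$, by (iii). It tends to $0$ as $v\to\infty$, by (5). Choose $v=v(L)$ where it equals $1$.

Let $L\to\infty$ along a sequence for which, for every $m$,
$$e^{-2\pi mLv}\,b_m(L(\mathrm iv+\xi))/\|b_0\|_v\to\beta_m(\xi)\qquad(|\xi|<3).$$
Both $\beta_0$ and some $\beta_m$ with $m>0$ have maximum modulus $1$ on the closed unit disc. Choose a real $\xi_0\in(-1,1)$ at which neither vanishes. Then the polynomial $p(T)=\sum_m\beta_m(\xi_0)T^m$ has a nonzero root.

Put $w=\mathrm iLv+\lfloor L\xi_0\rfloor+\theta$. Locally uniformly in $\theta\in\mathbb C$,
$$F_\gamma(w,e^{2\pi\mathrm iw})/\|b_0\|_v\to p(e^{2\pi\mathrm i\theta}).$$
The limit has infinitely many isolated zeros. By Hurwitz's theorem, for some $L$ a single window contains more than $N_1$ zeros of $F_\gamma(w,e^{2\pi\mathrm iw})$. Fix this $L$ and its $\gamma$.

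**Step 4: $G$ does not vanish at all these zeros.** Otherwise $\mathcal Z$ is uncountable, so the analytic set $F_\gamma=G_\gamma=0$, $q\neq0$, contains a local graph over $w$. Thus there is a holomorphic function $\omega$, from a small disc in $U^+$ to $\mathbb H$, such that $F$ and $G$ vanish identically at
$$X_1=t^2\cdot E(\omega)+(\kappa ct,0,0),\qquad X_i=E(\varphi_i)\quad(2\le i\le k),$$
where $t=1/(a-c\tau)\in K$.

Since $F$ and $G$ are coprime, these functions have transcendence degree at most $3k-2$ over $K$. Hence $\omega,\varphi_2,\dots,\varphi_r$ and their $J$-values have transcendence degree at most
$$1+(3k-2)+3(r-k)+1=3r$$
over $\mathbb C$. By (AS), either $\omega$ is constant, or $\omega=g\varphi_i$ with $i\ge2$ and $g\in\mathrm{PGL}_2(\mathbb Q)$. In both cases the identity $F=0$ continues to all of $U^+$. We show that it cannot hold.

*Suppose $\omega$ is constant or $i>k$.* Then $\omega$ extends to a map $U\to\mathbb H$, and $X_1$ is algebraic over $K$. By (4), every coefficient of $F$, as a polynomial in $X_2,\dots,X_k$, vanishes at $X_1$. The coefficient of $\prod_{l\ge2}Q_l^{3m_l}$ is $D_1^{m_1}$ plus terms of lower degree. As $\tau\to x_0$ we have $t\to\infty$, and this coefficient equals
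$$t^{12m_1}\bigl(D(E(\omega(x_0)))^{m_1}+o(1)\bigr)\ne0.$$
This is a contradiction.

*Suppose $2\le i\le k$.* Then $\det g>0$. Choose a real $x'\ne x_0$ in $U$ with $\omega(x')$ finite, and apply Lemma 1 at $x'$ with any target. The double coset $\Gamma g\Gamma$ is a finite union of cosets $\Gamma g'$. So, on a subsequence, (3) applies to $\omega$ as well as to $\varphi_2,\dots,\varphi_k$.

The number $t(x')$ is finite and nonzero. Thus at $\tau=x_s+\varepsilon_s\mathrm i$, every $\varepsilon_s\cdot X_l$ converges to a point where $D\ne0$. Since $F^{\rm top}=\prod D_l^{m_l}$, the value $\varepsilon_s^\delta F$ has a nonzero limit. This is again a contradiction. ∎

## 5. Proofs of Theorems B and C

### One-variable varieties

**Preparation.** Some index is not idle, since $\dim V=3n$ and $z_1$ is nonconstant. For the least such index $i$, condition (a) shows that $z_i$ is algebraic over $\mathbb C(z_1)$. Moving $i$ to the front, we may assume that the index $1$ is not idle.

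Put $d_l=\operatorname{trdeg}_{\mathbb C}\mathbb C(p_1,\dots,p_l)$. By (a) and broadness,
$$d_1\le4,\qquad d_{l+1}\le d_l+3,\qquad d_l\ge3l,\qquad d_n=3n.$$
So there is $m$ with $d_l=3l+1$ for $l<m$ and $d_l=3l$ for $l\ge m$. Downward induction using (b) shows that every $l>m$ is idle and has $z_l$ algebraic over $\mathbb C(z_1)$.

Let $W\supset V$ be the irreducible variety obtained by letting $Y_m$ vary freely. It has dimension $3n+1$, with transcendence basis $z_1,Y_1,\dots,Y_n$. It satisfies (a), and the $z_i$ satisfy the same relations on $W$ as on $V$.

For $I\subset\{1,\dots,l\}$, put
$$\mathcal L_{l,I}=\mathbb C(z_1,\dots,z_l,\ Y_i: i\le l,\ i\notin I)\subset\mathbb C(W).$$
Call $(l,I)$ *realised* if the following conditions hold:

- $I$ contains an index that is not idle for $V$;
- $\operatorname{trdeg}_{\mathbb C}\mathcal L_{l,I}=3(l-|I|)+1$;
- there is a $\mathbb C$-embedding $\iota$ of $\mathcal L_{l,I}$ in the meromorphic functions on a disc $U$ centred on $\mathbb R$, with every $\varphi_i=\iota(z_i)$ holomorphic;
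- for $i\in I$, the function $\varphi_i$ is real on $U\cap\mathbb R$;
- for $i\notin I$, it takes no real value, and $\iota(Y_i)=J(\varphi_i)$.

In this situation Proposition 3 applies with $K=\iota(\mathcal L_{l,I})$. The pair $(1,\{1\})$ is realised by $\varphi_1(\tau)=\tau$.

**Induction.** Suppose $(l,I)$ is realised. We show that some $(l+1,I')$ is realised.

First suppose $z_{l+1}$ is algebraic over $\mathcal L_{l,I}$. After shrinking $U$, extend $\iota$ to $z_{l+1}$. If $\varphi_{l+1}$ is real on $U\cap\mathbb R$, take $I'=I\cup\{l+1\}$. Otherwise shrink $U$ so that $\varphi_{l+1}$ takes no real value, put $\iota(Y_{l+1})=J(\varphi_{l+1})$, and take $I'=I$. This is an embedding by (AS).

Now suppose $z_{l+1}$ is transcendental over $\mathcal L_{l,I}$. By (b), the index $l+1$ is not idle. By (a), there is an irreducible $\Pi\in\mathcal L_{l,I}[Y_I,T]$ with $\Pi(Y_I,z_{l+1})=0$. It involves both $Y_I$ and $T$, so it is coprime to
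$$\partial_T\Pi\cdot\prod_{i\in I}y_i(y_i-1728)y_i'.$$
For all but finitely many real $x$, coprimality persists at $T=x$ and $\Pi(Y_I,x)$ is nonconstant. Apply Proposition 3 to an irreducible factor of $\Pi(Y_I,x)$ and to $\partial_T\Pi(Y_I,x)$, obtaining $\tau_0$.

The implicit function theorem gives a holomorphic $\varphi_{l+1}$ near $\tau_0$ with
$$\varphi_{l+1}(\tau_0)=x,\qquad \Pi\bigl(\tau;J(\varphi_I),\varphi_{l+1}\bigr)=0.$$
By (4), this defines an embedding of $\mathcal L_{l+1,\{l+1\}}$. In particular $\varphi_{l+1}$ is nonconstant, so it takes a real value at a nearby noncritical point. Use it as the coordinate there. This realises $(l+1,\{l+1\})$.

**Conclusion.** Let $(n,I)$ be realised. By dimension, $W=W'\times\mathbb C^{3|I|}$, where $\mathbb C(W')=\mathcal L_{n,I}$. The hypersurface $V\subset W$ dominates $W'$, since otherwise every index in $I$ would be idle.

So, over some nonempty open set $\{h\ne0\}\subset W'$, the variety $V$ is cut out by an irreducible $F\in\mathcal L_{n,I}[Y_I]$. By freeness, $F$ is coprime to every $y_i(y_i-1728)y_i'$. Let $G$ be any polynomial not vanishing identically on $V$. Proposition 3, applied to $F$ and $hG$, gives a solution of $V$ at which $G\ne0$. ∎

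### Proof of Theorem C

Let $G$ be a polynomial not vanishing identically on $V$. We may assume it is divisible by $y_n(y_n-1728)y_n'$. Over a dense open subset $W^\circ\subset W$, the variety $V$ is cut out by one polynomial $F$ in $Y_n$. Shrink $W^\circ$ so that, at each of its points, $F$ specialises to a nonconstant polynomial coprime to the specialisation of $G$.

By hypothesis there are a real $x$ and an isolated solution $v$ of $W_x$ lying in $W^\circ$. Since $\dim W=3n-2$, the equations $Y_i=J(z_i)$ for $i<n$ define, near $v$, an analytic subset $\mathcal A\subset W^\circ$ of dimension at least $1$. The point $v$ is isolated in its slice $z_n=x$. So $\mathcal A$ is a curve on which $z_n$ is nonconstant.

Some open piece $\mathcal X\subset\mathcal A$ is therefore parametrised by $\tau=z_n$, ranging over a disc $U$ centred on $\mathbb R$. Let $K$ be the field generated over $\mathbb C$ by the coordinates on $\mathcal X$. Put $\varphi_1=\tau$, and let $\varphi_2,\dots,\varphi_r$ represent the equivalence classes of the nonconstant $z_i$ with $i<n$. These take no real value, so they are inequivalent to $\tau$.

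We claim that $\operatorname{trdeg}_{\mathbb C}K\le3(r-1)+1$. Let $W_1$ be the Zariski closure of $\mathcal X$. If $z_i$ is constant on $\mathcal X$, then $p_i$ is constant on $W_1$. If $z_i=gz_l$ is nonconstant on $\mathcal X$, then near a general point of $\mathcal X$ the coordinate $p_i$ is given on $W_1$ by the algebraic branch expressing $(gz,J(gz))$ in terms of $(z,J(z))$.

Near such a point, the $3(r-1)$ equations $Y_i=J(z_i)$ for the representatives therefore imply all the others on $W_1$. Hence $\dim W_1-3(r-1)\le\dim\mathcal A=1$, proving the claim.

Over $K$, the polynomial $F$ is nonconstant and coprime to $G$. Apply Proposition 3 with $k=1$ to one of its irreducible factors. This gives a solution of $V$ with $G\neq0$. It is isolated, since $\mathcal X$ is open in $\mathcal A$ and $F(\tau;J(\tau))\not\equiv0$ by (4). ∎

### Triangular varieties

We show by induction on $n$ that a triangular variety is solvable whenever no $y_i(y_i-1728)y_i'$ vanishes identically on it. For real $x$ transcendental over a finitely generated field of definition, the components of $W_x$ satisfy the same hypotheses. Theorem C gives the inductive step. This completes the proof of Theorem B. ∎

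## 6. Generic solutions

Theorem A follows from Theorem B and the next proposition. This reduction is due to Eterović [E]; we include a proof of the form we need.

**Proposition 4.** *Let $V$ be free and broad, without $C_j$-factors, and defined over a finitely generated field $K_0$. Then all solutions outside some proper subvariety of $V$ have transcendence degree $3n$ over $K_0$.*

*Proof.* By [AEK, Theorem 5.1 and Lemma 5.2], there are non-real $u_1,\dots,u_m\notin C_j$, in distinct $\mathrm{PGL}_2(\mathbb Q)$-orbits, with the following properties. Put $\hat u=(u,J(u))$ and $\Lambda=\overline{C_j(\hat u)}$. Let $e=\dim^j(u)$, which is the dimension of the span of the vectors $\partial u$ as $\partial$ ranges over the $j$-derivations of $\mathbb C$. Then:

- $K_0\subset\Lambda$ and $\operatorname{trdeg}_{C_j}\Lambda=3m+e$;
- if no $z_i$ lies in $C_j$ and $z_1,\dots,z_n,u_1,\dots,u_m$ lie in distinct orbits, then $\operatorname{trdeg}_\Lambda\Lambda(z,J(z))\ge3n$.

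It remains to check the hypothesis of the second statement outside a proper subvariety.

Let $\mathcal V\subset\mathbb C^{4(n+m)}$ be the Zariski closure over $C_j$ of $V\times\{\hat u\}$. It is irreducible of dimension $3(n+m)+e$. No rational Möbius relation or modular relation between distinct indices holds on it. Since $V$ is broad and has no $C_j$-factors, $\dim\mathcal V_S>3|S|$ for every nonempty $S\subset\{1,\dots,n\}$.

Choose a dense open subset of $\mathcal V$, defined over $C_j$, on which the fibres of all these projections have their generic dimension. Let $N_0$ be a bound from (UAS) for these fibres and for the sets $\mathcal V\cap\{z_i=gz_l\}$, $g\in\mathrm{PGL}_2(\mathbb C)$. Remove the loci $y_i\in\{0,1728\}$, and the loci $\Phi_N(y_i,y_l)=0$ with $i\neq l$ and $N\le N_0$. The resulting set $\mathcal V^\circ$ meets $V\times\{\hat u\}$ in a dense open subset.

Let $v$ be a solution with $\mathbf x=(v,\hat u)\in\mathcal V^\circ$, and let $W_0$ be the locus of $\mathbf x$ over $C_j$. Near $\mathbf x$, the graph of $J$ is a leaf of the foliation $\mathcal F$ given by the differential equation of $j$. This foliation is defined over $\mathbb Q$. Since $\mathbf x$ is generic in $W_0$ over $C_j$, the distribution $TW_0\cap T\mathcal F$ has constant rank near $\mathbf x$.

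By Frobenius's theorem, it has an integral manifold $\mathcal X$ through $\mathbf x$, contained in $W_0$ and in the graph. Every vector $\partial\mathbf x$ is tangent to $\mathcal X$. So $\dim\mathcal X\ge e$, and $z_i$ is constant on $\mathcal X$ exactly when its value at $\mathbf x$ lies in $C_j$.

Let $S$ be the set of such indices. If $S\ne\emptyset$, then $\mathcal X$ lies in a fibre of dimension less than $3(n+m-|S|)+e$. If $S=\emptyset$ and a rational Möbius relation between distinct indices holds at $\mathbf x$, then it holds on $W_0$. In that case $\mathcal X$ lies in a set $\mathcal V\cap\{z_i=gz_l\}$ of dimension less than $3(n+m)+e$.

In either case (UAS) gives a modular relation of level at most $N_0$ at $\mathbf x$. This contradicts the choice of $\mathcal V^\circ$. ∎

### Other starting points for Theorem C

A free broad $V$ with Zariski dense solutions is solvable. Indeed, let a curve of solutions pass through a point where all coordinate projections have their generic fibre dimension. Let $S$ be the set of indices constant on the curve. By broadness, the curve lies in a fibre of dimension at most $3(n-|S|)$. By (UAS) it satisfies a modular relation of bounded level, and by freeness these relations define a proper subvariety.

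Thus free broad one-variable varieties are solvable. So are free broad derivative-free varieties $V_0\times\mathbb C^{2n}$ without $C_j$-factors. For these, $\mathcal V^\circ$ can be chosen without conditions on $y_i',y_i''$ for $i\le n$, so [A2, Corollary 1.2] and Proposition 4 give dense solutions.

Theorem C can be iterated from either class. By Proposition 4, the conclusion of Theorem A holds for every resulting variety that is free and broad and has no $C_j$-factors.
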